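\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Hg}{\mathrm H^1(\R^n,d\gamma)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ig}[1]{\int_{\R^n}{#1}\,d\gamma}

\title{Optimal stability constants for Gaussian interpolation inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the best constant in the stability estimate of Brigati, Dolbeault and Simonov for the Gaussian interpolation inequalities of exponent $p\in(1,2)$. It is equal to $\frac14\big(p-\sqrt{5p^2-12p+8}\,\big)$ in every dimension. We also find all admissible pairs of weights for the quadratic and quartic remainder terms. A second estimate, with numerical constants, holds uniformly up to $p=2$. For the logarithmic Sobolev inequality, it controls a truncated gradient in addition to the $\mathrm L^2$ distance to the optimizers, without any moment condition.
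\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec:Intro}

Let $d\gamma$ be the standard Gaussian probability measure on $\R^n$, $n\ge1$, and let $\|\cdot\|_s$ be the norm of $\mathrm L^s(\R^n,d\gamma)$. The \emph{Gaussian interpolation inequalities} of Beckner~\cite{Beckner} state that the \emph{deficit}
\[
\delta_p[v]:=\|\nabla v\|_2^2-\frac1{2-p}\,\big(\|v\|_2^2-\|v\|_p^2\big)
\]
is non-negative on $\Hg$ for any $p\in[1,2)$. The case $p=1$ is the Poincar\'e inequality. As $p\to2$, one obtains the \emph{logarithmic Sobolev inequality} of~\cite{Gross},
\begin{equation}\label{LSI}
\delta_2[v]:=\|\nabla v\|_2^2-\frac12\ig{v^2\,\log\frac{v^2}{\|v\|_2^2}}\ge0\quad\forall\,v\in\Hg\,.
\end{equation}
Constants are the only optimizers if $1<p<2$, whereas equality in~\eqref{LSI} holds exactly for the functions $c\,e^{b\cdot x}$, see~\cite{Carlen}.

Denote by $\Pi_1$ the orthogonal projection of $\mathrm L^2(\R^n,d\gamma)$ onto affine functions. Brigati, Dolbeault and Simonov proved in~\cite{BDS} that, for $p\in(1,2)$, there is a constant $c_{n,p}>0$ such that
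\begin{equation}\label{BDS}
\delta_p[v]\ge c_{n,p}\left(\|\nabla(\Id-\Pi_1)v\|_2^2+\frac{\|\nabla\Pi_1v\|_2^4}{\|\nabla v\|_2^2+\|v\|_2^2}\right)\quad\forall\,v\in\Hg\setminus\{0\}\,.
\end{equation}
Quartic remainders of this kind were found on the sphere by Frank~\cite{Frank} and made constructive in~\cite{BDS-Sphere}. Other refinements of Beckner's inequalities appear in~\cite{AD,ABD,IV,Hariya}. The exponents in~\eqref{BDS} are sharp, but the constant of~\cite{BDS} comes from a Taylor expansion whose error terms depend on $n$. To our knowledge, the best constant has remained unknown. Our main result identifies it, and shows that the gradient can be removed from the denominator at no cost.

\begin{theorem}\label{Thm:Main}
Let $n\ge1$, $p\in(1,2)$ and
\[
c_p:=\frac14\left(p-\sqrt{5\,p^2-12\,p+8}\right).
\]
For any non-constant function $v\in\Hg$, we have
\begin{equation}\label{Main}
\delta_p[v]>c_p\left(\|\nabla(\Id-\Pi_1)v\|_2^2+\frac{\|\nabla\Pi_1v\|_2^4}{\|v\|_2^2}\right).
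\end{equation}
Inequality~\eqref{BDS} fails if $c_{n,p}>c_p$. Hence $c_p$ is the best constant in both~\eqref{BDS} and~\eqref{Main}, in every dimension, and it is not attained by a non-constant function.
\end{theorem}

\noindent For instance, $c_{3/2}=(3-\sqrt5)/8$. We have $c_p\sim(p-1)/2$ as $p\to1$ and $c_p\sim(2-p)/4$ as $p\to2$. The value $c_p$ is the one predicted by an expansion around the constants. This differs from the Sobolev and logarithmic Sobolev inequalities, whose best stability constants are strictly smaller than the local ones~\cite{Konig,DS}.

The two remainder terms need not carry the same weight, and all admissible weights can be described.

\begin{theorem}\label{Thm:Region}
Let $n\ge1$, $p\in(1,2)$ and $A$, $B\ge0$. The inequality
\begin{equation}\label{AB}
\delta_p[v]\ge A\,\|\nabla(\Id-\Pi_1)v\|_2^2+B\,\frac{\|\nabla\Pi_1v\|_2^4}{\|\nabla v\|_2^2+\|v\|_2^2}\quad\forall\,v\in\Hg\setminus\{0\}
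\end{equation}
holds if and only if
\begin{equation}\label{Hyperbola}
A<\tfrac12\quad\mbox{and}\quad(1-2\,A)\,(p-1-2\,B)\ge(p-1)^2\,.
\end{equation}
\end{theorem}

\noindent The admissible set is bounded by an arc of hyperbola. The endpoint $A=(2-p)/2$, $B=0$ is known from~\cite[Appendix~A]{BDS-Sphere}. The other endpoint, $A=0$, $B=(p-1)(2-p)/2$, agrees near the constants with the refined inequality of Arnold and Dolbeault~\cite{AD}. Averaging estimates of these two types already gives a dimension-free constant in~\eqref{BDS}. However, it cannot go beyond the chord, that is, beyond $(p-1)(2-p)/(2\,p)<c_p$.

\medskip Since $c_p$ vanishes at $p=2$, an estimate which is uniform in $p$ has to involve the exponential functions. Dolbeault, Esteban, Figalli, Frank and Loss proved in~\cite{DEFFL} that $\delta_2$ controls the squared $\mathrm L^2$ distance to these functions, with a constructive dimension-free constant. An estimate that does not degenerate as $p\to2$ is suggested in~\cite{BDS}, where it is also asked whether more than the $\mathrm L^2$ distance can be controlled at $p=2$. Stability in $\mathrm H^1$ is false in general and true under suitable moment conditions: see~\cite{Kim,Indrei,BDS-LSI} and the review~\cite{BDS-Review}. We show that the gradient can be controlled unconditionally once it is truncated. For $\eta\in\{0,1\}$, let
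\[
\mathsf d_\eta[v]^2:=\inf_{c\in\R,\,b\in\R^n}\ig{\Big(\big|v-c\,e^{b\cdot x}\big|^2+\eta\,\min\big\{|\nabla v-b\,v|^2,\,v^2\big\}\Big)}\,.
\]

\begin{theorem}\label{Thm:Uniform}
Let $n\ge1$ and $p\in(1,2)$. For any $v\in\Hg$, we have
\[
\delta_p[v]\ge\frac{p-1}5\,\delta_2[v]\,,\qquad\delta_2[v]\ge\frac1{22}\,\mathsf d_0[v]^2\qquad\mbox{and}\qquad\delta_2[v]\ge\frac1{40}\,\mathsf d_1[v]^2\,.
\]
In particular, $\delta_p[v]\ge\frac{p-1}{200}\,\mathsf d_1[v]^2$ in the whole range $p\in[1,2]$.
\end{theorem}

\noindent With another constant, the second inequality is the result of~\cite{DEFFL}. What is new there is the numerical value $1/22$ and the proof. In our normalization, the best constant is less than $\log2$ by~\cite{DS}. The factor $p-1$ is of the right order and a truncation is necessary: see Remark~\ref{Rem:Sharp}. Unlike in Theorems~\ref{Thm:Main} and~\ref{Thm:Region}, the numerical constants in Theorem~\ref{Thm:Uniform} are not claimed to be optimal.

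\medskip Section~\ref{Sec:Hyper} contains the key estimate, an improved hypercontractive inequality. Theorems~\ref{Thm:Main} and~\ref{Thm:Region} are deduced from it in Section~\ref{Sec:Optimal}. Section~\ref{Sec:Critical} is independent of the previous two and contains the proof of Theorem~\ref{Thm:Uniform}. Throughout, we write
\[
q:=p-1\in(0,1)\,.
\]

\section{From the logarithmic Sobolev inequality to an improved hypercontractive estimate}\label{Sec:Hyper}

Let $\mathcal L=\Delta-x\cdot\nabla$ and let $v=\sum_{k\ge0}v_k$ be the Hermite decomposition of $v$, with $\mathcal Lv_k=-\,k\,v_k$. We shall use the notation
\[
S:=\|\nabla\Pi_1v\|_2^2=\|v_1\|_2^2\quad\mbox{and}\quad R:=\|\nabla(\Id-\Pi_1)v\|_2^2=\sum_{k\ge2}k\,\|v_k\|_2^2\,.
\]
Nelson's inequality~\cite{Nelson} reads $\|v\|_p^2\ge\sum_kq^k\,\|v_k\|_2^2$. We improve it by inserting a scale-optimized form of~\eqref{LSI} in the argument of Gross~\cite{Gross}. Refined logarithmic Sobolev inequalities have been used in this way in~\cite{BBG,Courtade}; see~\cite{BNT,BK} for other stability results on hypercontractivity. Since $\Pi_1$ does not commute with the absolute value, we make no sign assumption.

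\subsection{A directional lower bound on the deficit}

Step~1 below is the classical scaling argument behind Stam's inequality~\cite{Stam,Carlen}, applied to a single variable. A matrix version can be found in~\cite{ELS}. The useful point is that, for $|w|^{s/2}$, the resulting bound can be estimated by two simple quantities involving $w$ itself.

\begin{lemma}\label{Lem:Stam}
Let $s\in(1,2]$ and let $w$ be a polynomial with $\|w\|_s=1$. Then $u:=|w|^{s/2}$ belongs to $\Hg$ and
\[
\delta_2[u]\ge\frac{s^2}8\,\frac{\omega^2}{1+\frac23\,s\,\omega}\quad\mbox{where}\quad\omega:=\left(\Big(\ig{\partial_1w}\Big)^2-\|\partial_1^2w\|_2\right)_+.
\]
\end{lemma}

\begin{proof}
The functions $|w|^{s-2}\,w$ and $u$ are locally absolutely continuous on every line. An integration by parts in $x_i$, followed by Tonelli's theorem, gives
\begin{equation}\label{IPP}
(s-1)\ig{|w|^{s-2}\,(\partial_iw)^2}=\ig{|w|^{s-2}\,w\,\big(x_i\,\partial_iw-\partial_i^2w\big)}<+\infty\,.
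\end{equation}
In particular, $u\in\Hg$.

\smallskip\noindent\textbf{Step 1.} Let $f:=(2\pi)^{-n/4}\,e^{-|x|^2/4}\,u$, so that $\int_{\R^n}f^2\,dx=1$. Expanding the square and integrating by parts, we find
\begin{gather*}
\delta_2[u]=\int_{\R^n}|\nabla f|^2\,dx-\frac12\int_{\R^n}f^2\,\log f^2\,dx-\frac n4\,\log\big(2\,\pi\,e^2\big)\,,\\
J:=4\int_{\R^n}(\partial_1f)^2\,dx=1+4\ig{(\partial_1u)^2}-\ig{(x_1^2-1)\,u^2}\,.
\end{gather*}
By~\eqref{LSI}, the right-hand side of the first identity stays non-negative if $f$ is replaced by $\sqrt\lambda\,f(\lambda\,x_1,x_2,\dots,x_n)$ with $\lambda>0$. Hence $\delta_2[u]+\frac14\,(\lambda^2-1)\,J-\frac12\,\log\lambda\ge0$, and the choice $\lambda^2=1/J$ yields
\begin{equation}\label{Stam}
\delta_2[u]\ge\tfrac14\,\chi(J-1)\quad\mbox{with}\quad\chi(t):=t-\log(1+t)\ge0\,.
\end{equation}

\smallskip\noindent\textbf{Step 2.} Let $F:=\ig{|w|^{s-2}\,(\partial_1w)^2}$. We have $4\ig{(\partial_1u)^2}=s^2F$ and, by~\eqref{IPP},
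\[
\ig{(x_1^2-1)\,|w|^s}=s\ig{|w|^{s-2}\,w\,x_1\,\partial_1w}=s\,(s-1)\,F+s\ig{|w|^{s-2}\,w\,\partial_1^2w}\,.
\]
Therefore
\[
J-1=s\left(F-\ig{|w|^{s-2}\,w\,\partial_1^2w}\right).
\]
Since $\|w\|_s=1$ and $0\le2-s\le s\le2$, H\"older's inequality shows that
\[
\Big(\ig{\partial_1w}\Big)^2\le F\ig{|w|^{2-s}}\le F\quad\mbox{and}\quad\ig{|w|^{s-1}\,|\partial_1^2w|}\le\|\partial_1^2w\|_s\le\|\partial_1^2w\|_2\,.
\]
Thus $J-1\ge s\,\omega$ if $\omega>0$, and there is nothing to prove if $\omega=0$. On $\R^+$, the function $\chi$ is increasing and $\chi(t)\ge\frac{3\,t^2}{6+4\,t}$. Indeed, both sides vanish at $0$, and their derivatives satisfy $\frac t{1+t}\ge\frac{3\,t\,(3+t)}{(3+2\,t)^2}$. We conclude using~\eqref{Stam}.
\end{proof}

\subsection{Integration along the Ornstein--Uhlenbeck flow}

\begin{proposition}\label{Prop:Nelson}
Let $p\in(1,2)$ and $\theta\in(0,1]$. For any $v\in\Hg\setminus\{0\}$, we have
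\[
\|v\|_p^2-\sum_{k\ge0}q^k\,\|v_k\|_2^2\ge\frac{q\,(1-\theta)}2\left(\frac{(1-q)\,S^2}{\|v\|_p^2+\frac23\,p\,(1-\theta)\,S}-\frac1\theta\sum_{k\ge2}k\,\big(1-q^{k-1}\big)\,\|v_k\|_2^2\right).
\]
\end{proposition}

\begin{proof}
By continuity and density, we may assume that $\theta<1$ and that $v$ is a polynomial. After a rotation, $v_1=\sqrt S\,x_1$. For $s\in[p,2]$, define
\[
\tau:=\frac q{s-1}\in[q,1]\,,\quad w_s:=\sum_{k\ge0}\tau^{k/2}\,v_k\quad\mbox{and}\quad N(s):=\|w_s\|_s^2\,.
\]
Then $N(p)=\|v\|_p^2$, $N(2)=\sum_kq^k\,\|v_k\|_2^2$ and $2\,(s-1)\,\partial_sw_s=\mathcal Lw_s$. With $u_s:=\big(|w_s|/\|w_s\|_s\big)^{s/2}$, a differentiation and~\eqref{IPP} give Gross' identity
\[
\frac{N'}N=\frac2{s^2}\ig{u_s^2\,\log u_s^2}+\frac{\ig{|w_s|^{s-2}\,w_s\,\mathcal Lw_s}}{(s-1)\,\|w_s\|_s^s}=-\,\frac4{s^2}\,\delta_2[u_s]\,.
\]
In particular, $N(s)\le\|v\|_p^2$. Since $\ig{\partial_1w_s}=\sqrt{\tau\,S}$, Lemma~\ref{Lem:Stam} applied to $w_s/\sqrt N$ shows that
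\[
-\,N'\ge\frac N2\,\frac{\omega^2}{1+\frac23\,s\,\omega}\quad\mbox{with}\quad\omega=(\zeta-h)_+\,,\quad\zeta:=\frac{\tau\,S}N\,,\quad h:=\frac{\|\partial_1^2w_s\|_2}{\sqrt N}\,.
\]
Using the Cauchy--Schwarz inequality and $\omega\le\zeta\le\omega+h$, we obtain
\[
\frac{\omega^2}{1+\frac23\,s\,\omega}+\frac{1-\theta}\theta\,h^2\ge\frac{(\omega+h)^2}{1+\frac23\,s\,\omega+\frac\theta{1-\theta}}\ge\frac{(1-\theta)\,\zeta^2}{1+\frac23\,s\,(1-\theta)\,\zeta}\,.
\]
Now $s\,\tau=q+\tau\le p$ and $N\,h^2\le\|\mathrm{Hess}\,w_s\|_2^2=\sum_kk\,(k-1)\,\tau^k\,\|v_k\|_2^2$, so that
\[
-\,N'\ge\frac{1-\theta}2\left(\frac{\tau^2\,S^2}{\|v\|_p^2+\frac23\,p\,(1-\theta)\,S}-\frac1\theta\sum_{k\ge2}k\,(k-1)\,\tau^k\,\|v_k\|_2^2\right).
\]
It remains to integrate on $[p,2]$, using $(k-1)\int_p^2\tau^k\,ds=q\,(1-q^{k-1})$ for $k\ge2$.
\end{proof}

\section{Optimal stability constants in the subcritical range}\label{Sec:Optimal}

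Theorems~\ref{Thm:Main} and~\ref{Thm:Region} rest on two lemmas: a global lower bound, and a family of test functions which saturates it.

\subsection{A one-parameter family of stability estimates}

As in~\cite{Beckner,ABD}, we pass from hypercontractivity to interpolation by comparing coefficients in the Hermite decomposition. The negative term of Proposition~\ref{Prop:Nelson} is absorbed for all modes at once.

\begin{lemma}\label{Lem:theta}
Let $p\in(1,2)$ and $\theta\in[q,1]$. For any $v\in\Hg\setminus\{0\}$, we have
\begin{equation}\label{theta}
\delta_p[v]\ge\frac12\left(1-\frac q\theta\right)R+\frac{q\,(1-\theta)}2\,\frac{S^2}{\|v\|_p^2+\frac23\,p\,(1-\theta)\,S}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma_k:=(1-q^k)/(1-q)$ and $\kappa:=q/\theta\in[q,1]$. We have
\[
\delta_p[v]=\sum_{k\ge2}(k-\sigma_k)\,\|v_k\|_2^2+\frac1{1-q}\Big(\|v\|_p^2-\sum_{k\ge0}q^k\,\|v_k\|_2^2\Big)
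\]
and $q\,(1-\theta)/\theta=\kappa-q$. By Proposition~\ref{Prop:Nelson}, it is enough to prove that
\[
m_k(\kappa):=k-\sigma_k-\frac{\kappa-q}2\,k\,\sigma_{k-1}-\frac{1-\kappa}2\,k\ge0\quad\forall\,k\ge2\,.
\]
As $\sigma_{k-1}\ge1$, the function $m_k$ is non-increasing. Hence
\[
m_k(\kappa)\ge m_k(1)=\frac k2\,\big(1+q^{k-1}\big)-\sum_{j=0}^{k-1}q^j=\frac12\sum_{j=0}^{k-1}\big(1-q^j\big)\big(1-q^{k-1-j}\big)\ge0\,.\qedhere
\]
\end{proof}

\subsection{Test functions}

\begin{lemma}\label{Lem:Test}
Let $p\in(1,2)$, $y\in\R$ and $v^\varepsilon:=1+\varepsilon\,x_1+\frac12\,y\,\varepsilon^2\,(x_1^2-1)$. Then $S=\varepsilon^2$, $R=y^2\,\varepsilon^4$ and
\[
\delta_p[v^\varepsilon]=\tfrac12\,\big(y^2-2\,q\,y+q\big)\,\varepsilon^4+O(\varepsilon^5)\quad\mbox{as}\quad\varepsilon\to0_+\,.
\]
\end{lemma}

\begin{proof}
The first four moments of $g:=v^\varepsilon-1$ are $0$, $\varepsilon^2+\frac12\,y^2\,\varepsilon^4$, $3\,y\,\varepsilon^4+O(\varepsilon^6)$ and $3\,\varepsilon^4+O(\varepsilon^6)$. On the whole real line, $|1+g|^p$ differs from its Taylor polynomial of order four by at most $C\,|g|^5$. Hence
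\[
\|v^\varepsilon\|_p^p=1+\frac{p\,q}2\left(\varepsilon^2+\Big(\frac{y^2}2-(1-q)\,y+\frac{(1-q)\,(2-q)}4\Big)\,\varepsilon^4\right)+O(\varepsilon^5)
\]
and, after raising to the power $2/p$,
\[
\|v^\varepsilon\|_p^2=1+q\,\varepsilon^2+q\,\Big(\frac{y^2}2-(1-q)\,y+\frac{1-q}2\Big)\,\varepsilon^4+O(\varepsilon^5)\,.
\]
The result follows from $\|v^\varepsilon\|_2^2=1+\varepsilon^2+\frac12\,y^2\,\varepsilon^4$ and $\|\nabla v^\varepsilon\|_2^2=\varepsilon^2+y^2\,\varepsilon^4$.
\end{proof}

\subsection{Proofs of the optimal estimates}

\begin{proof}[Proof of Theorem~\ref{Thm:Region}]
If~\eqref{AB} holds, then by Lemma~\ref{Lem:Test}
\[
(1-2\,A)\,y^2-2\,q\,y+q-2\,B\ge0\quad\forall\,y\in\R\,,
\]
which is~\eqref{Hyperbola}. Conversely, assume~\eqref{Hyperbola} and let $\theta:=q/(1-2\,A)\ge q$. Then $A=\frac12\,(1-q/\theta)$ and $0\le B\le\frac12\,q\,(1-\theta)$, so that $\theta\le1$. Since $\frac23\,p\,(1-\theta)\le\frac23\,(1-q^2)<1$, the denominator in~\eqref{theta} is at most $\|v\|_2^2+\|\nabla v\|_2^2$. This proves~\eqref{AB}.
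\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
The number $c_p$ is the smaller root of $(1-2\,c)\,(q-2\,c)=q^2$, and the other root exceeds $1/2$. By Theorem~\ref{Thm:Region}, $c_p$ is the best constant in~\eqref{BDS}.

Let us prove~\eqref{Main}. With $r:=\sqrt{(1-q)^2+4\,q^2}$, we have $r\ge\max\big\{1-q,\,p/\sqrt2\big\}$ and
\[
c_p=\frac{p-r}4=\frac{q\,(1-q)}{p+r}\le\frac{q\,(1-q)}2\le\frac18\,.
\]
Define $\theta\in[q,1)$ by $1-\theta=2\,(1-q)/(p+r)$. Both coefficients in~\eqref{theta} are then equal to $c_p$, and
\begin{equation}\label{45}
\frac23\,p\,(1-\theta)\le\frac{4\,(1-q)}{3\,(1+1/\sqrt2)}<\frac45\,(1-q)\,.
\end{equation}
Let $v$ be non-constant with $\|v\|_2=1$, so that $S\le1$. If $S=0$, then $R>0$, and~\eqref{theta} with $1$ in place of $\theta$ gives $\delta_p[v]\ge\frac12\,(1-q)\,R>c_p\,R$. If $S>0$, assume by contradiction that $\delta_p[v]\le c_p\,(R+S^2)$. Then
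\[
\frac{1-\|v\|_p^2}{1-q}=S+R-\delta_p[v]\ge(1-c_p)\,S\ge\frac78\,S\,.
\]
By~\eqref{45}, the denominator in~\eqref{theta} is strictly less than $1$. Hence $\delta_p[v]>c_p\,(R+S^2)$, a contradiction.
\end{proof}

\section{Stability results up to the critical exponent}\label{Sec:Critical}

We first compare the deficits, and then prove the estimates for $p=2$.

\subsection{A comparison of the deficits}

We rely on the refined inequality of Arnold and Dolbeault~\cite{AD}, in the form recalled in~\cite[Section~3.2]{BDS}: for $p\in(1,2)$ and $v\in\Hg$ with $\|v\|_2=1$,
\begin{equation}\label{AD}
\|\nabla v\|_2^2\ge\frac{1-\|v\|_p^{2\,(2-p)}}{(2-p)^2}\,.
\end{equation}

\begin{lemma}\label{Lem:Comparison}
For any $p\in(1,2)$ and $v\in\Hg$, we have $(p-1)\,\delta_2[v]\le(p+3)\,\delta_p[v]$.
\end{lemma}

\begin{proof}
Assume that $\|v\|_2=1$ and let $N:=\|v\|_p^2\le1$, $I:=\|\nabla v\|_2^2$. For $s\in[1,2]$, define
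\[
\Psi_s:=\int_{\R^n}\left(\int_1^{|v|}\big(v^2-t^2\big)\,t^{s-3}\,dt\right)d\gamma\,.
\]
Then $\Psi_s=\frac2{s\,(2-s)}\,\big(1-\|v\|_s^s\big)$ for $s<2$ and $\Psi_2=I-\delta_2[v]$. The inner integral is a non-negative combination of the functions $s\mapsto t^s$. Therefore $s\mapsto\Psi_s$ is convex, a known property of power means (see~\cite{Simic}), and
\begin{equation}\label{Convex}
\Psi_p\le(1-q)\,\Psi_1+q\,\Psi_2\,.
\end{equation}
We need three more estimates.

\smallskip\noindent$\bullet$ From $|v|^p\le(1-q)\,|v|+q\,v^2$ we get $0\le\Psi_1\le p\,\Psi_p$. The Poincar\'e inequality for $|v|$ reads $\Psi_1-\frac14\,\Psi_1^2=1-\|v\|_1^2\le I$. Hence
\[
\Psi_1\le I+\tfrac14\,p^2\,\Psi_p^2\,.
\]

\noindent$\bullet$ For $t\in[0,1]$, we have $(1-t)^{2/p}\ge1-\frac2p\,t+\frac{2-p}{p^2}\,t^2$. The choice $t=1-N^{p/2}=\frac12\,p\,(1-q)\,\Psi_p$ gives
\[
I-\delta_p[v]=\frac{1-N}{1-q}\le\Psi_p-\tfrac14\,(1-q)^2\,\Psi_p^2\,.
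\]

\noindent$\bullet$ By~\eqref{AD},
\[
\delta_p[v]\ge\frac{q+(1-q)\,N-N^{1-q}}{(1-q)^2}=\frac q{1-q}\int_N^1\frac{t-N}{t^p}\,dt\ge\frac q{1-q}\,\big(1-N+N\,\log N\big)\,.
\]
Since $1-N+N\log N\ge(1-\sqrt N)^2$ and $1-N^{p/2}\le p\,(1-\sqrt N)$, we obtain
\[
\delta_p[v]\ge\tfrac14\,q\,(1-q)\,\Psi_p^2\,.
\]

\noindent Inserting the first two estimates in~\eqref{Convex} and then using the third one, we conclude that
\[
q\,\delta_2[v]\le\delta_p[v]+\tfrac14\,(1-q)\,\big(p^2-1+q\big)\,\Psi_p^2=\delta_p[v]+\tfrac14\,q\,(1-q)\,(3+q)\,\Psi_p^2\le(4+q)\,\delta_p[v]\,.\qedhere
\]
\end{proof}

\subsection{Conditioning on a noisy observation}

In this subsection and the next one, $v$ is the sum of a positive constant and a non-negative function of $C_c^\infty(\R^n)$, with $\|v\|_2=1$. We set
\[
\rho:=v^2\,,\quad d\mu:=\rho\,d\gamma\,,\quad\xi:=\nabla\log\rho\quad\mbox{and}\quad\delta:=\delta_2[v]\,.
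\]
For probability measures $\nu$ and $\nu'$, the relative entropy and the relative Fisher information are
\[
\mathcal H(\nu|\nu'):=\int\log\frac{d\nu}{d\nu'}\,d\nu\quad\mbox{and}\quad\mathcal I(\nu|\nu'):=\int\Big|\nabla\log\frac{d\nu}{d\nu'}\Big|^2\,d\nu\,.
\]
With $d\gamma_a:=e^{a\cdot x-|a|^2/2}\,d\gamma$, Inequality~\eqref{LSI} and its translates read $\mathcal H(\nu|\gamma_a)\le\frac12\,\mathcal I(\nu|\gamma_a)$. We also have $2\,\delta=\frac12\,\mathcal I(\mu|\gamma)-\mathcal H(\mu|\gamma)$.

We decompose $\mu$ into a mixture by observing an approximation of $\xi$ through Gaussian noise. Mixtures and conditioning were used to study the deficit in~\cite{ELS}, and estimation errors in~\cite{LNP}. Inequality~\eqref{MMSE} below also follows from~\cite{GSV}.

\begin{lemma}\label{Lem:Channel}
Let $\phi:\R^n\to\R^n$ be smooth and bounded, with bounded gradient, and define
\[
\alpha:=\int_{\R^n}|\xi-\phi|^2\,d\mu\quad\mbox{and}\quad\beta:=\int_{\R^n}\sum_{i,j}(\partial_i\phi_j)^2\,d\mu\,.
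\]
Then, for $\eta\in\{0,1\}$,
\[
\mathsf d_\eta[v]^2\le\big(3+\tfrac{16}5\,\eta\big)\big(2\,\delta+\tfrac12\,\beta\big)+\big(1+\tfrac45\,\eta\big)\,\alpha+\beta\,.
\]
\end{lemma}

\begin{proof}
Let $X$ and $G$ be independent, with laws $\mu$ and $\gamma$, and let $Z:=\phi(X)+G$. Set $k(x,z):=e^{z\cdot\phi(x)-|\phi(x)|^2/2}$ and $\sigma(z):=\int k(x,z)\,d\mu(x)$. The law of $Z$ is $\sigma\,d\gamma$, and the law of $X$ given $Z=z$ is $d\mu_z=\rho_z\,d\gamma$ with $\rho_z:=\rho\,k(\cdot,z)/\sigma(z)$. Consider the mutual information
\[
M:=\E\,\mathcal H(\mu_Z|\mu)=\E\,\log\frac{k(X,Z)}{\sigma(Z)}=\tfrac12\,\E\,|\phi(X)|^2-\mathcal H(\sigma\gamma|\gamma)\,.
\]

\smallskip\noindent\textbf{Step 1.} We apply~\eqref{LSI} three times. First, we have
\[
(\nabla\log\rho_Z)(X)=\xi(X)+\sum_jG_j\,\nabla\phi_j(X)\,.
\]
Hence $\E\,\mathcal I(\mu_Z|\gamma)=\mathcal I(\mu|\gamma)+\beta$, while $\E\,\mathcal H(\mu_Z|\gamma)=\mathcal H(\mu|\gamma)+M$. The inequality for $\mu_Z$ gives
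\begin{equation}\label{Info}
M\le2\,\delta+\tfrac12\,\beta\,.
\end{equation}
Next, $a(z):=\nabla\log\sigma(z)$ is equal to $\E[\phi(X)\,|\,Z=z]$. The inequality for $\sigma\gamma$ gives
\begin{equation}\label{MMSE}
\E\,|\phi(X)-a(Z)|^2=\E\,|\phi(X)|^2-\mathcal I(\sigma\gamma|\gamma)\le2\,M\,.
\end{equation}
As a consequence,
\begin{equation}\label{Score}
\E\,|\xi(X)-a(Z)|^2\le2\,\alpha+4\,M\,.
\end{equation}
Finally, $\E\,|(\nabla\log\rho_Z)(X)-\phi(X)|^2=\alpha+\beta$. The translated inequality and~\eqref{MMSE} give
\begin{equation}\label{Local}
\E\,\mathcal H\big(\mu_Z|\gamma_{a(Z)}\big)\le\tfrac12\,\E\,\big|(\nabla\log\rho_Z)(X)-a(Z)\big|^2\le\alpha+\beta+2\,M\,.
\end{equation}

\smallskip\noindent\textbf{Step 2.} Fix $z$ and let $a=a(z)$, $b=a/2$. For any function $f$ with at most linear growth, Jensen's inequality shows that
\begin{equation}\label{Jensen}
-\log\int e^{-f}\,d\mu\le\mathcal H(\mu_z|\mu)+\int f\,d\mu_z\,.
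\end{equation}
Take $f=\frac12\,\log(d\mu/d\gamma_a)$. Then $\int e^{-f}\,d\mu=\int v\,e_b\,d\gamma$, where $e_b:=e^{b\cdot x-|b|^2}$ has unit $\mathrm L^2$ norm, and $2\int f\,d\mu_z=\mathcal H(\mu_z|\gamma_a)-\mathcal H(\mu_z|\mu)$. Using $1-t^2\le-\,2\log t$, we get
\[
\inf_{c\in\R}\|v-c\,e_b\|_2^2=1-\Big(\ig{v\,e_b}\Big)^2\le\mathcal H(\mu_z|\mu)+\mathcal H(\mu_z|\gamma_a)\,.
\]
Now take $f=\frac14\,|\xi-a|^2=|\nabla v-b\,v|^2/v^2$, which is bounded. Since $\min\{f,1\}\le\frac85\,(1-e^{-f})$ and $1-t\le-\log t$, Inequality~\eqref{Jensen} yields
\[
\ig{\min\big\{|\nabla v-b\,v|^2,\,v^2\big\}}\le\frac85\left(\mathcal H(\mu_z|\mu)+\frac14\int|\xi-a|^2\,d\mu_z\right).
\]
The same vector $b$ appears in both estimates, so together they bound $\mathsf d_\eta[v]^2$ for every $z$. Averaging over the law of $Z$ and using~\eqref{Score} and~\eqref{Local}, we obtain
\[
\mathsf d_\eta[v]^2\le3\,M+\alpha+\beta+\tfrac85\,\eta\,\big(2\,M+\tfrac12\,\alpha\big)\,.
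\]
We conclude with~\eqref{Info}.
\end{proof}

\subsection{A choice of the vector field by the \emph{carr\'e du champ} method}

\begin{lemma}\label{Lem:Field}
For $\eta\in\{0,1\}$, we have $\mathsf d_\eta[v]^2\le(20+16\,\eta)\,\delta$.
\end{lemma}

\begin{proof}
Let $\rho_t:=e^{t\mathcal L}\rho$ and $\xi_t:=\nabla\log\rho_t$, and define
\[
I(t):=\ig{|\xi_t|^2\,\rho_t}\quad\mbox{and}\quad K(t):=\ig{\|\mathrm{Hess}\,\log\rho_t\|^2\,\rho_t}\,,
\]
where the matrix norm is the Hilbert--Schmidt norm. The identities of Bakry and Emery~\cite{BE,BGL} are $\int_0^\infty I\,dt=\mathcal H(\mu|\gamma)$ and $I'+2\,I=-\,2\,K$. They imply that $\int_0^\infty K\,dt=2\,\delta$.

For $t>0$ and $y\in\R^n$, the vector field
\[
\phi_{t,y}(x):=e^t\,\xi_t\big(e^{-t}\,x+\sqrt{1-e^{-2t}}\,y\big)
\]
satisfies the assumptions of Lemma~\ref{Lem:Channel}. Denote by $\alpha_{t,y}$ and $\beta_{t,y}$ the corresponding quantities. If $X$ and $Y$ are independent with laws $\mu$ and $\gamma$, then $X_t:=e^{-t}X+\sqrt{1-e^{-2t}}\,Y$ has law $\rho_t\,d\gamma$. Since $e^{t\mathcal L}$ is symmetric and $e^t\,\nabla\rho_t=e^{t\mathcal L}(\rho\,\xi)$, we have
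\[
\phi_{t,Y}(X)=e^t\,\xi_t(X_t)=\E\big[\xi(X)\,|\,X_t\big]\,.
\]
Therefore
\[
\int\alpha_{t,y}\,d\gamma(y)=I(0)-e^{2t}\,I(t)\quad\mbox{and}\quad\int\beta_{t,y}\,d\gamma(y)=K(t)\,.
\]
Under the probability measure $2\,e^{-2t}\,dt\,d\gamma(y)$, the mean of $\alpha_{t,y}$ is $I(0)-2\,\mathcal H(\mu|\gamma)=4\,\delta$, and the mean of $\beta_{t,y}$ is at most $2\int_0^\infty K\,dt=4\,\delta$. Averaging the estimate of Lemma~\ref{Lem:Channel} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Uniform}]
The first inequality follows from Lemma~\ref{Lem:Comparison}. For the other two, we extend Lemma~\ref{Lem:Field} in two steps.

\smallskip\noindent\textbf{Step 1.} A non-negative $v\in\Hg$ with $\|v\|_2=1$ is the limit in $\Hg$ of functions $v^j$ as in Lemma~\ref{Lem:Field}. We may assume that $v^j$ and $\nabla v^j$ also converge a.e. By Fatou's lemma, $\limsup_j\delta_2[v^j]\le\delta_2[v]$. Let $(c_j,b_j)$ be optimal for $\mathsf d_\eta[v^j]^2$ up to an error $1/j$. The functions $c_j\,e^{b_j\cdot x}$ are bounded in $\mathrm L^2(\R^n,d\gamma)$, that is, $|c_j|\le C\,e^{-|b_j|^2}$.

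Along a subsequence, either $(c_j,b_j)$ converges or $|b_j|\to+\infty$. In the second case, the integrand in the definition of $\mathsf d_\eta[v^j]^2$ converges a.e.\ to $(1+\eta)\,v^2$, whose integral is at least $\mathsf d_\eta[v]^2$. In both cases, Fatou's lemma gives $\mathsf d_\eta[v]^2\le(20+16\,\eta)\,\delta_2[v]$. By homogeneity, this holds for all non-negative $v\in\Hg$.

\smallskip\noindent\textbf{Step 2.} As in~\cite{DEFFL}, we split a general function as $v=v_+-v_-$. We may assume that $\|v\|_2=1$ and, up to a change of sign, that $m:=\|v_-\|_2^2\le1/2$. Then
\[
\delta_2[v]=\delta_2[v_+]+\delta_2[v_-]-\tfrac12\,\big(m\,\log m+(1-m)\,\log(1-m)\big)\ge\delta_2[v_+]+m\,\log2\,.
\]
The triangle inequality gives $\mathsf d_\eta[v]\le\mathsf d_\eta[v_+]+\sqrt{(1+\eta)\,m}$. By Step~1 and the Cauchy--Schwarz inequality,
\[
\mathsf d_\eta[v]^2\le\Big(20+16\,\eta+\frac{1+\eta}{\log2}\Big)\,\big(\delta_2[v_+]+m\,\log2\big)\le(22+18\,\eta)\,\delta_2[v]\,.\qedhere
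\]
\end{proof}

\begin{remark}\label{Rem:Sharp}
For $v=1+\varepsilon\,x_1$, Lemma~\ref{Lem:Test} gives $\delta_p[v]\sim\frac12\,(p-1)\,\varepsilon^4$, while
\[
\mathsf d_0[v]^2=1+\varepsilon^2-\max_{t\in\R}\,(1+\varepsilon\,t)^2\,e^{-t^2}\sim\tfrac12\,\varepsilon^4\quad\mbox{and}\quad\delta_2[v]\sim\tfrac12\,\varepsilon^4\,.
\]
The best constants in the lower bounds of $\delta_p$ by $\delta_2$, $\mathsf d_0^2$ and $\mathsf d_1^2$ are therefore at most $p-1$. We do not know whether $\delta_p\ge(p-1)\,\delta_2$ always holds.

For $v^2=e^{-L^2/2}\cosh(L\,x_1)$, we have $\mathcal I(\mu|\gamma)\le L^2$ and $\mathcal H(\mu|\gamma)\ge\frac12\,L^2-\log2$, so that $\delta_2[v]\le\frac12\log2$. As $L\to+\infty$, the function $\partial_1v/v=\frac L2\,\tanh(L\,x_1)$ is close to each of the values $\pm L/2$ on a set whose $\mu$-measure tends to $1/2$. Hence $\min\{|\nabla v/v-b|^2,1\}$ cannot be replaced in $\mathsf d_1$ by any function of $|\nabla v/v-b|$ which tends to $+\infty$ at infinity.
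\end{remark}

\end{document}
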